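\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\date{}
\begin{document}

\begin{center}
{\Large\bf Second Order Supercharges in Two Dimensions: General Solution for Constant Metrics and Integrable Hamiltonians in the Other Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
{\bf Abstract.}\quad
The second order intertwining relations between 2-dim Schr\"odinger operators are reduced, for any non-degenerate metric of the supercharge outside the Laplacian class, to one functional equation. For constant metrics, degenerate or not, all non-separable solutions are found. Previously this was done only for the Lorentz metric. For every non-degenerate metric outside the Laplacian class, constant or not, a family of elliptic potentials is built whose lowest nontrivial symmetry is generically of 4-th order. The construction works on an arbitrary Liouville surface. It gives rational potentials with walls on a regular polygon and smooth non-separable potentials on every non-flat Liouville torus. In the classical limit, only the Lorentz and the degenerate constant metrics give non-separable systems.}

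\section{Introduction}

Two Hamiltonians connected by a differential operator each acquire a symmetry operator. In two dimensions this may be enough for integrability even when the variables do not separate.

In Supersymmetrical Quantum Mechanics the connection is expressed by the relations
\be
h^{(1)}q^+=q^+h^{(2)},\qquad h^{(i)}=-\hbar^2\triangle+V^{(i)},\qquad q^-=(q^+)^\dagger ,\label{int}
\ee
so that $q^+q^-$ commutes with $h^{(1)}$ and $q^-q^+$ with $h^{(2)}$. For supercharges of second order the leading coefficient $g_{ik}$, called the metric, is a Killing tensor. Andrianov, Ioffe and Nishnianidze \cite{AIN} divided these metrics into four classes: the unit metric (class 1), the other constant metrics (class 2), and those linear (class 3) or quadratic (class 4) in the angular momentum $J$. They solved class 1, where the variables always separate, and gave particular solutions of class 2.

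More solutions for $g=diag(1,-1)$ and $g=diag(1,0)$ appeared in \cite{AIN2,IGV}, and for $g=diag(1,-a^2)$ in \cite{INNN}; see the review \cite{AI}. Outside class 1, the general solution was obtained only for the Lorentz metric $diag(1,-1)$ \cite{BIN}. We know of no study of non-separable solutions in classes 3 and 4.

Below all the classes 2--4 are brought to a common form (Sect.2). This form has a family of solutions for {\it every} non-degenerate metric, on the plane or on a curved surface (Sect.3). As a result, class 1 is the only case in which the supercharge forces separation of variables. The general solution of class 2 is derived in Sect.4, and its classical counterpart is discussed in Sect.5.

Coefficients are real and analytic, and statements are local unless the torus is meant. A Hamiltonian is called {\it separable} if it commutes with a second order operator which is not a linear function of it.

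\section{Intertwining relations in Liouville coordinates}

Let $g$ be outside class 1. Near a generic point there are coordinates in which the line element is $\rho\,(dx^2+dy^2)$ with $\rho=f_1(x)+f_2(y)$, and $g$ has the eigenvalues $f_2,\,-f_1$. In the plane they are Cartesian (class 2), parabolic (class 3), and polar or elliptic (class 4) coordinates \cite{Miller}. Flatness will not be needed, so $f_1,f_2$ are arbitrary and $\triangle$ is the Laplace--Beltrami operator.

Write $h^{(1,2)}=H\pm\hbar v$ and $q^+=S+\hbar X$, with $S$ symmetric and $X$ antisymmetric. Then (\ref{int}) splits into
\be
[H,S]+\hbar^2\{v,X\}=0,\qquad [H,X]+\{v,S\}=0.\label{split}
\ee
Without loss of generality
\begin{gather}
H=\rho^{-1}(\ell_1+\ell_2),\quad S=\rho^{-1}(f_2\ell_1-f_1\ell_2),\quad X=X_0+m,\label{HS}\\
\ell_1=-\hbar^2\partial_x^2+U_1,\qquad \ell_2=-\hbar^2\partial_y^2+U_2,\nonumber\\
X_0=C_1\partial_x+C_2\partial_y+\tfrac12(\partial_xC_1+\partial_yC_2),\qquad m=(C_1f_1'+C_2f_2')/2\rho,\nonumber
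\end{gather}
where $U_i$, $C_i$ depend on both variables. After multiplication by $\rho$ the second of Eqs.(\ref{split}) reads
$$[\ell_1+\ell_2,X_0]+\{m+vf_2,\ell_1\}+\{m-vf_1,\ell_2\}=0.$$
Its second order terms give $C_1=-\phi_x$, $C_2=\phi_y$ for some function $\phi$, together with $m+vf_2=\phi_{xx}$ and $m-vf_1=-\phi_{yy}$. Thus
\be
v=\triangle\phi,\qquad 2f_1\phi_{xx}+f_1'\phi_x=2f_2\phi_{yy}+f_2'\phi_y.\label{wave}
\ee
What is left is a multiplication operator, which we evaluate on a constant. The first of Eqs.(\ref{split}) is an antisymmetric operator of first order, so only its vector part matters. The remaining conditions are therefore
\begin{gather}
\partial_yU_1=\rho v\phi_y,\qquad \partial_xU_2=\rho v\phi_x,\label{U}\\
2U_1\phi_{xx}+\phi_x\partial_x(U_1+U_2)-\tfrac{\hbar^2}{2}\phi_{xxxx}
=2U_2\phi_{yy}+\phi_y\partial_y(U_1+U_2)-\tfrac{\hbar^2}{2}\phi_{yyyy}.\label{last}
\end{gather}

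Take any new variables $s(x)$, $t(y)$, and regard $\mu_1=s_x^2$, $\mu_2=t_y^2$ as functions of $s$, $t$. Put
\be
M_i=\mu_i^2,\quad Z_i=\tfrac12\mu_i\mu_i''-\tfrac18\mu_i'^2,\quad
U_1=\frac{Y_1+\hbar^2Z_1}{2\mu_1}+\tfrac12\phi_y^2-\tfrac14\phi_x^2 .\label{Y}
\ee
Here and below a formula with index 1 has a partner obtained by $1\leftrightarrow2$, $x\leftrightarrow y$, $s\leftrightarrow t$. Eqs.(\ref{U}), (\ref{last}) become
\begin{gather}
\partial_tY_1=M_1(2\phi_t\phi_{ss}+\phi_s\phi_{st})+\tfrac12M_1'\phi_s\phi_t,\qquad {\cal L}_1={\cal L}_2,\label{YL}\\
{\cal L}_1\equiv2Y_1\phi_{ss}+\phi_s\partial_sY_1-\hbar^2\bigl(M_1\phi_{ssss}+\tfrac32M_1'\phi_{sss}+\tfrac12M_1''\phi_{ss}\bigr).\nonumber
\end{gather}
Equations of this type are the compatibility conditions for the surfaces of Jonas in projective geometry \cite{Fer}.

For a non-degenerate metric choose $\mu_i=1/f_i$. We may assume $f_1>0$; if $f_2<0$, then $t$ is imaginary. Eq.(\ref{wave}) turns into $\phi_{ss}=\phi_{tt}$, whence
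\be
\phi_s=a(u)+b(w),\qquad \phi_t=a(u)-b(w),\qquad u=s+t,\quad w=s-t.
\ee
Introduce
$$\cA'=a^2,\quad \cB'=b^2,\quad \Xi=\int\cA\,du+\int\cB\,dw,\quad
\alpha=a^3-\tfrac{\hbar^2}{2}a'',\quad\beta=b^3-\tfrac{\hbar^2}{2}b''.$$
Since $\Xi_{st}=\phi_s\phi_t$, the first of Eqs.(\ref{YL}) gives
$$Y_1=M_1(\phi_t^2+\tfrac12\phi_s^2)+\tfrac12M_1'\Xi_s+F_1(s),$$
and the potentials are
\be
V^{(1,2)}=\triangle(\Xi\pm\hbar\phi)+\frac{f_1(F_1+\hbar^2Z_1)+f_2(F_2+\hbar^2Z_2)}{2\rho}.\label{V}
\ee
Let a hat denote a primitive, $\Box=\partial_s^2-\partial_t^2$, and
\begin{align*}
T_1&=\hat F_1\phi_s+\hat M_1(\alpha+\beta)+\tfrac12M_1(\phi_s\Xi_s-\hbar^2\phi_{ss}),\\
T_2&=\hat F_2\phi_t+\hat M_2(\alpha-\beta)+\tfrac12M_2(\phi_t\Xi_t-\hbar^2\phi_{tt}).
\end{align*}
Comparing the coefficients of $M_i,M_i',M_i'',F_i,F_i'$, one finds ${\cal L}_1=\Box T_1$ and ${\cal L}_2=-\Box T_2$. Hence {\it the intertwining relations are equivalent to the single equation}
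\be
\Box\,(T_1+T_2)=0.\label{main}
\ee
It is linear in $(M_1,M_2,F_1,F_2)$, and it holds identically for $M_1=M_2=1$, $F_1=F_2=0$. A similar linear dependence on the fourth powers of the scale factors occurs in Yehia's classical systems \cite{Yehia}.

\section{Particular solutions for an arbitrary metric: symmetries of fourth order}

\noindent{\bf I.}\quad Let $\hbar\ne0$, and let both $a$ and $b$ solve
\be
\hbar^2a'^2=\cP(a),\qquad 2\hbar^2a''=\cP'(a),\qquad \cP(z)=z^4+c_2z^2+c_1z+c_0.\label{P}
\ee
For the Lorentz metric, such equations with an arbitrary leading coefficient occur in \cite{IGV}. Here it is essential that this coefficient is fixed by $\hbar$. Define
$$\chi_1=\hbar^2\phi_{ss}/\phi_s-\Xi_s,\qquad \chi_2=\hbar^2\phi_{tt}/\phi_t-\Xi_t .$$
Then $\alpha-\beta=-\frac12c_2\phi_t$ and
$$\partial_s\chi_2=\frac{\frac12(\cP'(a)+\cP'(b))(a-b)-\cP(a)+\cP(b)}{(a-b)^2}-(a^2-b^2)=0.$$
Therefore $T_2=\phi_t(\hat F_2-\frac12c_2\hat M_2-\frac12M_2\chi_2)$, where the bracket depends on $t$ only. If $c_1=0$, the same holds for $T_1$ with $s$ in place of $t$. Consequently {\it for arbitrary $f_1,f_2$, Eq.(\ref{main}) is solved by}
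\be
F_i=\tfrac12c_2M_i+\tfrac12(M_i\chi_i)',\qquad i=1,2.\label{F}
\ee
A common constant may be subtracted from $M_1,M_2$ in (\ref{F}). If $M_1$ is constant, its subtraction removes $T_1$, and then $c_1$ may be arbitrary too.

An explicit choice is $a(z)=b(z)=\hbar k\lambda\sn(\lambda z,k)$, with $0<k<1$, $\lambda>0$ and $\cA=\cB$ odd. In this case $c_2=-\hbar^2\lambda^2(1+k^2)$, and $\chi_1,\chi_2$ are the same function
$$\chi=\hbar^2a'/a-2\cA,\qquad \chi'(z)=-\hbar^2\lambda^2(\sn^{-2}\lambda z+k^2\sn^2\lambda z).$$
The addition theorem gives $\phi_s\,a'(s)/a(s)=\phi_t\,a'(t)/a(t)$, which is one more solution of (\ref{main}) with $M_i=0$. Together with the subtraction constant, it provides two free couplings:
\be
F_1=\tfrac12c_2M_1+\tfrac12(M_1\chi)'+\kappa_1\sn^{-2}\lambda s+\kappa_2k^2\sn^2\lambda s .\label{ell}
\ee
The potentials and the supercharge are real for either sign of $f_2$.

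{\it In the plane, for fixed $k,\kappa_1,\kappa_2$ and all $\lambda$ outside a discrete set, the Hamiltonians (\ref{V}), (\ref{ell}) have no symmetries of order less than four, except for linear functions of $h^{(i)}$.}

Indeed, let a symmetry of order $n\le3$ have the Weyl symbol $I_n+I_{n-1}+\dots$ in Cartesian coordinates. Then $I_n$ belongs to the finite-dimensional space of Killing tensors, and
$$2\,\vec p\cdot\nabla I_{n-2}=\nabla V\cdot\partial_pI_n .$$
Replace $\vec p$ by $(\partial_2,-\partial_1)$, acting on all coefficients. The left side is annihilated, and we get a linear equation of order $n$ for $V$ with polynomial coefficients. Its principal symbol on a covector $\nu$ is $\nu\cdot\partial_pI_n(\vec x,\nu^\perp)$. This symbol must vanish on the normal to any curve of poles of $V$.

In a fixed complex neighbourhood, for large $\lambda$, the potential has double poles on level curves of each of $s,t,u,w$. These curves become dense as $\lambda\to\infty$. Suppose that symmetries exist along a sequence $\lambda\to\infty$. Normalize $I_n$ (modulo $p^2$ for $n=2$) and pass to a limit. The limiting principal symbol is a binary form of degree at most 3 with four distinct roots $ds,dt,du,dw$, so it is zero. Then the limiting $I_n$ is invariant under rotations of $\vec p$. It is therefore zero or a constant multiple of $p^2$, contrary to the normalization.

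Finally, all derivatives of the equation at a fixed generic point form a linear system for $I_n$ which is meromorphic in $\lambda$. We have shown that one of its maximal minors is not identically zero. Hence the exceptional $\lambda$ are discrete.

\medskip\noindent{\bf II.}\quad As an example in class 4, take polar coordinates with $f_1=r^2-1$, $f_2=1$. The symbol of $S$ is then $p^2-J^2$, and
$$\cos s=1/r,\qquad t=\theta,\qquad M_1=\cot^4s,\qquad M_2=1.$$
For an integer $n$ let $a(z)=b(z)=\hbar n/\sin nz$. Then $c_2=-\hbar^2n^2$, $\chi_1=\hbar^2n\cot ns$ and
$$\Xi\pm\hbar\phi=-2\hbar^2\ln(\cos ns\pm\cos n\theta)+const .$$
We subtract 1 from $M_i$ in (\ref{F}) and use
$$\cos ns-\cos n\theta=2^{n-1}r^{-n}\prod_{j=1}^n\bigl(1-r\cos(\theta-2\pi j/n)\bigr).$$
With $\gamma=\cot s=(r^2-1)^{-1/2}$, Eq.(\ref{V}) gives the rational potential
\begin{multline}
V^{(2)}=\sum_{j=1}^n\frac{2\hbar^2}{\bigl(1-r\cos(\theta-2\pi j/n)\bigr)^2}\\
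+\frac{\hbar^2}{4}\Bigl[\gamma^2+5\gamma^4-4n\gamma^3\cot ns+n^2(1-\gamma^2)(1+\sin^{-2}ns)\Bigr].\label{poly}
\end{multline}
Its partner $V^{(1)}$ is its rotation by $\pi/n$. The walls are the sides of a regular $n$-gon. Up to a constant, the radial term is $\hbar^2r^2/4$ for $n=2$, which reproduces a potential of \cite{GW}. For $n=3$ it is $16\hbar^2(r^2-2)/(r^2-4)^2$.

By the condition on poles found above, a straight wall of a separable potential is a coordinate line of the separating system. Straight coordinate lines are concurrent, parallel or perpendicular. Thus (\ref{poly}) is non-separable for $n=3$ and for all $n\ge5$.

\medskip\noindent{\bf III.}\quad Let $f_1(x)$, $f_2(y)$ be periodic, with $\rho>0$ non-constant. {\it Every such Liouville torus carries smooth real non-separable potentials with a symmetry of fourth order.}

Replace $(f_1,f_2)$ by $(f_1+c,f_2-c)$ with both functions positive. The periods of $s$ and $t$ diverge at opposite ends of the admissible interval of $c$. So for some $c$ they have a common value $\tau$. Choose $\lambda$ so that $\tau$ is the real period of $\sn\lambda z$. By continuity, the origins of $s$, $t$ can be chosen so that $M_i(0)=M_i(\tau/2)$.

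With $\kappa_i=\hbar^2\lambda^2M_i(0)/2$ all real poles in (\ref{ell}) cancel. The non-periodic functions $\Xi_s$ and $\chi(s)$ enter $U_1$ only through the periodic sum $\Xi_s+\chi(s)$, and likewise for $U_2$. Hence all our operators are smooth on the torus.

The traceless part of the symbol of a second order symmetry is holomorphic in $x+iy$, and so it is constant \cite{Kol}. Separability thus means that $\rho$ and $\rho V$ are sums of functions of one variable in some rotated coordinates. As $\rho$ is not constant, these coordinates are $x,y$. By (\ref{V}) the periodic function
$$\partial_x\partial_y(\Xi\pm\hbar\phi)=\sqrt{\mu_1\mu_2}\,\bigl[(a^2\pm\hbar a')(u)-(a^2\pm\hbar a')(w)\bigr]$$
would then be harmonic, hence constant. But it vanishes at $t=0$ and does not vanish identically.

\medskip\noindent{\bf IV.}\quad The degenerate metrics of the plane are $diag(1,0)$ and $J^2$. Non-separable solutions for the first one were given in \cite{AIN}. For the second, $f_1=e^{2x}=r^2$, $f_2=0$, $y=\theta$, and Eqs.(\ref{wave})--(\ref{last}) are solved by $\phi=e^{y-x}$, $U_1=U_2=\phi^2$. This gives locally
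$$V^{(1,2)}=2r^{-4}e^{2\theta}\pm2\hbar r^{-3}e^{\theta}.$$
With $z=re^{i\theta}$, separability requires $2AV_{zz}+3A'V_z+A''V$ to be real for some non-zero polynomial $A(z)$ of degree at most 2 with real $A''$. The two terms of $V$ have different monodromy, so each must obey this condition. For the first term, $2z^{-2-i}\bar z^{-2+i}$, it forces $A=0$. Thus {\it every metric outside class 1 admits non-separable solutions.}

\section{General solution of class 2}

\noindent{\bf I.}\quad Let $f_1,f_2$ be non-zero constants with $f_1\ne\pm f_2$, so that $M_1\neq M_2$. Put $F=(F_1-F_2)/(M_1-M_2)=K_1(s)+K_2(t)$. Eqs.(\ref{main}) and (\ref{V}) become
\begin{gather}
\partial_u(aG)+\partial_w(bG)=\tfrac{\hbar^2}{2}(a'''+b'''),\qquad G=F+a^2+b^2,\label{E}\\
V^{(1,2)}=\mu_1\mu_2\Bigl[a^2+b^2\pm\hbar(a'+b')+\frac{\mu_1-\mu_2}{2}\Bigl(\frac{K_1}{\mu_1}-\frac{K_2}{\mu_2}\Bigr)\Bigr].\label{Vc}
\end{gather}
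For indefinite metrics Eq.(\ref{E}) was derived in \cite{INNN}, where some particular solutions were found. We solve it for any $\hbar\ge0$.

{\it If at least one of the Hamiltonians is non-separable, then $\hbar\ne0$. Up to complex translations and the interchanges $x\leftrightarrow y$, $h^{(1)}\leftrightarrow h^{(2)}$, one of the following holds.}

{\bf A.} {\it The functions $a,b$ solve (\ref{P}) with the same $\cP$, and}
\be
F=\tfrac12\bigl(c_2+\chi_2'(t)\bigr)+F_L,\qquad \partial_u(aF_L)+\partial_w(bF_L)=0=\Box F_L.\label{A}
\ee

{\bf B.} {\it For some $d\ne0$ one has $a=b=\hbar\psi'/\psi$ and}
\begin{gather}
F=-\frac{\hbar^2}{2}\Bigl(\frac1{s^2}+\frac1{t^2}+\frac{s^2+t^2}{d^2}\Bigr)+c,\qquad\mbox{\it where}\label{B}\\
\psi=(z^2-d)\,e^{-z^2/4d},\ \ c=\frac{4\hbar^2}{d},\qquad\mbox{\it or}\qquad
\psi=\frac{z^2-d}{z^2+d}\,e^{z^2/4d},\ \ c=0.\nonumber
\end{gather}
{\it Conversely, all these functions solve (\ref{E}).}

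The linear equations for $F_L$ are exactly those of the Lorentz metric, whose solutions are listed in \cite{BIN}. Family A contains the non-separable solutions of \cite{INNN}. Its elliptic members are deformed Calogero--Moser potentials of types $BC_2$ and $A_2$, whose integrability is known \cite{CFV,CEO,SV}. In case B a singular oscillator is supplemented by walls on the four sides of a rhombus, which may be complex.

Family A solves (\ref{E}) by Sect.3, and B is checked at the end. Let us prove completeness. If $a,b$ are both constant, then $v=0$ and $S$ commutes with $H$, so we exclude this case.

\medskip
1) {\it Integrated equation.} Write $F=\Phi_{uw}$, where
$$\Phi_u=\varphi_1(u+w)+\varphi_2(u-w),\qquad \Phi_w=\varphi_1(u+w)-\varphi_2(u-w).$$
Eq.(\ref{E}) integrates twice:
\be
a\Phi_u+b\Phi_w+a\cB+b\cA+w\alpha+u\beta=N_1(u)+N_2(w).\label{I}
\ee
Let $L$ be the field generated over $\mathbb C$ by $u,\varphi_1(u),\varphi_2(u)$ and all their derivatives. Let $L^*$ be generated in the same way by $w,\varphi_1(w),\varphi_2(-w)$. We claim that {\it $a\in L$ and $b\in L^*$ whenever $F_{uw}\not\equiv0$.}

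Differentiate (\ref{I}) twice in $w$. The Taylor coefficients in $w$ of $aG_w+\cA b''$ lie in $L$, and so do those of $G_w$ and $b''$. Hence $a\in L$ unless $G_w=c(u)b''(w)$. In that case $F_{uw}=c'b''\ne0$, and $\Box F_w=0$ reads $c''b''=cb''''-(b^2)'''$. It follows that both $b''''$ and $(b^2)'''$ are constant multiples of $b''$. So $b$ is an exponential polynomial, and its leading terms show that $b''=0$, a contradiction. The argument for $b$ is the same.

\medskip
2) {\it Poles.} Let $a,b$ be meromorphic in $\mathbb C$, and let $u_0$ be a pole of $a$. At fixed $t$, Eq.(\ref{E}) is a linear first order equation for $K_1$ with meromorphic coefficients. Using one generic value of $t$, continue $K_1$ to the point $s=u_0-t_0$, where $t_0$ is another generic value. Then $F$ is regular at the corresponding point of the line $u=u_0$. The leading Laurent coefficients of (\ref{E}) give $\hbar\ne0$ and
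\be
a=\frac{\sigma}{u-u_0}+O(u-u_0),\quad\sigma=\pm\hbar,\qquad F(u_0,w)=\sigma b'-b^2+const.\label{pole}
\ee
The same applies to the poles of $b$.

\medskip
3) {\it $F$ is an exponential polynomial.} This includes $F_{uw}\equiv0$, when $F$ is a polynomial of degree at most 2.

If $F_{uw}\not\equiv0$, then by 1) the functions $a,b$ are ratios of exponential polynomials. On a generic ray $u\to\infty$ such a function has a leading term $cu^de^{mu}$, and its expansion can be differentiated. Suppose $a/u\to\infty$. Then $G$ is bounded in $u$, since otherwise $\partial_u(aG)$ would dominate all other terms of (\ref{E}). But $G_{uu}-G_{ww}=(a^2)''-(b^2)''$ is unbounded. Hence
\be
a=\lambda u+O(1),\qquad b=\tilde\lambda w+O(1).\label{growth}
\ee

a) Let $F$ contain a non-zero exponent. On a suitable ray $G\simeq u^de^{mu}G_*(w)$ grows exponentially, with $G_*=A_+e^{mw}+A_-e^{-mw}$. The leading order of (\ref{E}) shows that $a$ has a finite limit $a_\infty$ and that
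$$ma_\infty G_*+(bG_*)'=0.$$
If $A_+A_-=0$, then $b=\pm a_\infty$ by (\ref{growth}). Otherwise, after a translation,
$$b=(C-a_\infty\cosh mw)/\sinh mw,$$
with residues in $\{0,\pm\hbar\}$. For $a_\infty\ne0$ this gives $\hbar b'=\pm(b^2-a_\infty^2)$. For $a_\infty=0$ it gives $b=0$ or $b=\pm\hbar m/\sinh mw$.

The same holds with $a$ and $b$ interchanged, and $b_\infty^2=a_\infty^2$. If both functions are of the form $1/\sinh$, their exponents $m$ agree, because each is then the leading exponent of $\varphi_1$ on the same ray. We obtain A with $\cP=(z^2-a_\infty^2)^2$ or $\cP=z^4+\hbar^2m^2z^2$.

b) Let $F$ be a polynomial of degree at least 3. The highest power $u^d$ in $G$ has $d\ge2$, and its coefficient $G_*(w)$ has degree $j\le1$. Eq.(\ref{E}) gives $\lambda(d+1)G_*+(bG_*)'=0$. So $\lambda(d+1)+\tilde\lambda(j+1)=0$, and $|\tilde\lambda|\ge\frac32|\lambda|$. By symmetry $\lambda=\tilde\lambda=0$, and $bG_*$ is constant.

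Thus each of $a,b$ is a constant or a pure pole with residue $\pm\hbar$. If $b$ were a non-zero constant, the leading homogeneous part of $F$ would not depend on $w$, which contradicts $\Box F=0$. The same is true of $a$. We obtain A with $\cP=z^4$.

c) Let $F=\kappa_0(u^2+w^2)+\kappa uw+\kappa_1u+\kappa_2w+\kappa_3$, and put
$$W=a^2+\kappa_0u^2+\kappa_1u,\qquad \widetilde W=b^2+\kappa_0w^2+\kappa_2w.$$
By (\ref{Vc}), $V^{(1,2)}/\mu_1\mu_2$ is the sum of $W\pm\hbar a'$, $\widetilde W\pm\hbar b'$, a multiple of $x^2+y^2$ and a linear function. It separates in rotated Cartesian coordinates if either of the first two summands is linear. Applying $\partial_u\partial_w$ to (\ref{E}), we get
$$a''\widetilde W'+b''W'+\kappa\bigl[(ua)''+(wb)''\bigr]=0.$$
If $a''=b''=0$, the potentials are quadratic, hence separable. If $b''=0\ne a''$, then $\widetilde W''=0$, and both are separable again. Let now $a''b''\neq0$.

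For $\kappa\ne0$ the functions $a,b$ are rational, and by (\ref{growth}) they have poles. Then (\ref{pole}) shows that $\widetilde W-\sigma b'$ and $W+\sigma a'$ are linear. Both potentials separate.

For $\kappa=0$ the functions $W+ca'$ and $\widetilde W-cb'$ are constant for some $c$. Then $G=c(b'-a')+c'$, and (\ref{E}) implies that $caa'-c'a+\hbar^2a''/2$ is linear. If $c^2=\hbar^2$, both potentials separate. If $c=0\ne\hbar$, then $a$ is an irrational square root of a polynomial, and $a''$ is unbounded at its zero, which is impossible. In the remaining case $a$ is meromorphic, as a solution of a Riccati equation, and $(c^2-\hbar^2)aa'-cc'a$ is linear. So $a$ has no poles. Eliminating $a'$ gives a cubic equation which forces $a=O(u)$, contrary to $a''\ne0$.

\medskip
4) {\it A determinant.} From now on $F$ is not an exponential polynomial. Let $\cal K$ be the field of ratios of finite sums $\sum_jA_j(u)B_j(w)$ of meromorphic germs. By (\ref{I}), $a\Phi_u+b\Phi_w\in\cal K$. Apply $a\partial_u-b\partial_w$ and $\partial_u^2-\partial_w^2$ to this expression and use $\Phi_{uu}=\Phi_{ww}$. We get a linear system over $\cal K$ for $\Phi_u,\Phi_w,\Phi_{uu}$, with the determinant
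$$D=\begin{vmatrix}a&b&0\\ aa'&-bb'&a^2-b^2\\ a''&-b''&2(a'-b')\end{vmatrix}
=(a^2-b^2)(ab''+a''b)-2ab(a'^2-b'^2).$$

Let $D\equiv0$. If $b=0$, then $aF_w$ depends on $w$ only. So $F_w$ is a product solution of the wave equation, and $F$ is an exponential polynomial, which was excluded. If $b$ is a non-zero constant, then $a'=\kappa(a^2-b^2)$, and (\ref{pole}) gives $\kappa^2\hbar^2=1$. This is A. A constant $a$ is treated in the same way.

If neither is constant, write $a'^2=X_1(\xi)$, $b'^2=X_2(\eta)$ with $\xi=a^2$, $\eta=b^2$. Then
$$(\xi-\eta)(X_1'+X_2')=2(X_1-X_2).$$
Applying $\partial_\xi\partial_\eta$ and then setting $\xi=\eta$, we see that $X_1$ and $X_2$ are the same polynomial $\kappa\xi^2+c\xi+c'$.

For $\kappa\ne0$ the function $a$ has poles, so $\kappa\hbar^2=1$, and we have A. For $\kappa=c=0$ the functions $a,b$ are linear with $a'=\pm b'$, and (\ref{Vc}) separates in $x,y$.

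For $\kappa=0\ne c$ take $\phi=(a'+b')/c$. Then $\phi_{ss}=\phi_{tt}=c\phi$ and $\phi\phi_{st}=\phi_s\phi_t$, so $\phi=\phi_1(s)\phi_2(t)$. After division by $\phi$, Eq.(\ref{E}) states that $\phi_1^2\phi_2^2$ is a sum of functions of one variable. This is false.

\medskip
5) {\it The case $D\not\equiv0$.} Now $\varphi_1(u+w)$ and $\varphi_2(u-w)$ lie in $\cal K$. Write
$$\varphi_1(u+w)\sum_jA_j(u)B_j(w)=\sum_j\tilde A_j(u)\tilde B_j(w),$$
with linearly independent $B_j$ and linearly independent $\tilde B_j$, and expand in $w$. All derivatives of $\varphi_1$ lie in $\mathbb C(A_j,\tilde A_j)$, and similarly for $\varphi_2$. Hence $L$ and $L^*$ are finitely generated.

The same expansion is a linear system for $A_j,\tilde A_j$ with coefficients in $L$, so these functions may be chosen in $L$. Repeating this in $w$, we find that $\varphi_1(u+w)$ and $\varphi_2(u-w)$ belong to the field of fractions of ${\cal R}=L\otimes L^*$. In particular, $L$ and $L^*$ are stable under small generic translations. Their elements, including $a$ and $b$, therefore continue meromorphically to $\mathbb C$.

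The ring $\cal R$ is a localization of the coordinate ring of a smooth affine variety. So a fraction without poles along the primes of height one lies in $\cal R$. If both functions lay in $\cal R$, their derivatives would span finite-dimensional spaces, and $F$ would be an exponential polynomial. After interchanging $x,y$ if necessary, $\varphi_2(u-w)$ thus has a pole along such a prime $\mathfrak p$.

A derivation which does not preserve $\mathfrak p$ raises the order of a pole. Hence $\partial_u+\partial_w$ preserves $\mathfrak p$. The derivation $\partial_u$ does not: differentiating a shortest non-zero sum $\sum A_jB_j\in\mathfrak p$ with $A_1=1$ would show that it lies in $L^*$ and is invertible. Then $\partial_u-\partial_w$ does not preserve $\mathfrak p$ either, so $\varphi_1(u+w)$ is regular there. The highest pole in (\ref{E}) now comes from $(a-b)\varphi_2''$. Therefore $a-b\in\mathfrak p$, and also $a'-b'\in\mathfrak p$.

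The residue field at $\mathfrak p$ is generated by $L$ and $L^*$, and its transcendence degree is the sum of theirs minus one. Their common subfield $\mathbb C(a,a')=\mathbb C(b,b')$ thus has transcendence degree at most one. So $a$ and $b$ are non-constant and satisfy the same irreducible autonomous algebraic equation of first order. By the Briot--Bouquet theorem \cite{Hille}, a solution of such an equation which is meromorphic in $\mathbb C$ is rational, rational in an exponential, or elliptic. By uniqueness for this equation, $b$ is a translate of $a$. We may take $b=a$.

\medskip
6) {\it The case $b=a$.} By (\ref{E}) the meromorphic function $K_2$ has at most a double pole at $t=0$. The part of $G$ which is even in $t$ is
$$ct^{-2}+G_0(s)+G_2(s)t^2+\dots,\qquad G_0=K_1+2a^2+const,\quad G_2=(a^2)''+const.$$
The orders $t^0$ and $t^2$ of (\ref{E}) give
\begin{gather}
a^2G_0=(\hbar^2-\tfrac23c)(aa''-\tfrac12a'^2)+const,\label{G0}\\
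aG_2'+4a'G_2+\tfrac12a''G_0'+a'''G_0=(\tfrac12\hbar^2-\tfrac1{15}c)\,a^{(5)}.\label{G2}
\end{gather}
If $a$ grew faster than linearly, $G_0$ would be bounded, and nothing could cancel the first two terms of (\ref{G2}). So a periodic $a$ must have poles, and a rational $a$ has a linear polynomial part.

Let $a$ have a period $\tau$. By (\ref{G0}) and (\ref{pole}), $K_1$ and $K_2$ have the same period. Average (\ref{E}) over a generic segment of length $2\tau$ in $w$. The mean of $F$ is locally independent of $u$, so $\alpha$ is a linear function of $a$. This integrates to (\ref{P}), which is A.

Let $a=\lambda u+\lambda_0+\sum_j\sigma_j/(u-u_j)$. Without poles, (\ref{Vc}) separates in $x,y$. Otherwise (\ref{pole}) gives, for each $j$,
\be
F(u_j,w)=-\sum_{\sigma_i=\sigma_j}\frac{2\hbar^2}{(w-u_i)^2}-\lambda^2w^2-2\lambda\lambda_0w+const.\label{rat}
\ee
By (\ref{E}), $K_2$ can have a pole only at $t=0$. Likewise $K_1$ can have a pole only at a point about which $a$ is odd, and there is at most one such point. Hence two distinct poles of $a$ with equal residues are symmetric about this point. Three possibilities remain.

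a) There is one pole, so that $a=\lambda u+\sigma/u$ by (\ref{pole}). For $\lambda=0$ this is A. For $\lambda\ne0$, Eqs.(\ref{G0}) and (\ref{rat}) give $K_i(z)=A_iz^{-2}-2\lambda^2z^2+const$. Then (\ref{Vc}) separates in polar coordinates.

b) There are two poles with opposite residues. The absence of constant terms in (\ref{pole}) gives $\lambda=0$. The poles of $\alpha$ are simple, with residues $3\hbar^2\sigma_j/(u_1-u_2)^2$. So $\alpha$ is linear in $a$, and we have A.

c) The function $a$ is odd and has poles $\pm\sqrt d$ with a common residue, which we take to be $\hbar$. Eq.(\ref{rat}) fixes the singular part of $F$ as in (\ref{B}). This excludes a pole of $a$ at the origin, for which (\ref{rat}) requires half of that singularity. So $a$ has either no other poles, or poles $\pm\sqrt{d'}$ with residue $-\hbar$.

The absence of constant terms gives $\lambda=-\hbar/2d$ in the first case. In the second it gives
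$$\frac{\lambda}{\hbar}+\frac1{2d}=\frac{2}{d-d'}=\frac{\lambda}{\hbar}-\frac1{2d'},$$
that is, $d'=-d$ and $\lambda=\hbar/2d$. Eqs.(\ref{G0}), (\ref{rat}) determine $F$ up to a constant, and (\ref{E}) allows at most one value of it. This is B.

\medskip
It remains to check B. Set $\hbar=1$, $\pi_\pm(u)=\sum_{\sigma_j=\pm1}(u-u_j)^{-2}$ and $\pi=\pi_++\pi_-$. Then
$$a'=\lambda-\pi_++\pi_-,\qquad a^2=\lambda^2u^2+\pi-c/2,$$
with $c$ from (\ref{B}). The singular part of $F$ contributes $2\pi_+(u)\pi_+(w)-2\pi_-(u)\pi_-(w)$ to (\ref{E}), and this cancels the mixed terms. What is left is $\Gamma(u)+\Gamma(w)$, where $\Gamma=(a\pi-a''/2)'+\lambda\pi$. The function $a\pi-a''/2$ vanishes at infinity and has simple poles with residues
$$\lambda+2\sigma_j\sum_{\sigma_i=-\sigma_j}(u_j-u_i)^{-2}.$$
The sum is empty in the first case. In the second it is proportional to $(1+i)^{-2}+(1-i)^{-2}=0$. Thus $\Gamma=0$, and the proof is complete.

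\medskip\noindent{\bf II.}\quad Consider now the degenerate metric, $f_1=1$, $f_2=0$, with $s=x$. Eq.(\ref{wave}) gives $\phi=xA(y)+E(y)$. For $A=0$ the variables separate by (\ref{U}).

For a constant $A\ne0$ take $t=y$ and $e=E'$. Then $Y_1=F_1(x)$ and $Y_2=2Ae'x+F_2(y)$. Eqs.(\ref{YL}) require that $2e'^2+ee''$ and $2e'F_2+eF_2'-\hbar^2e'''$ be constant. These are the quadratures of \cite{AIN,AIN2}.

For $A'\ne0$ only power-like $A$ were treated to the end in \cite{AIN2}. Take $t=A(y)$ and put
$$z=t^2,\qquad \cQ(z)=A^2(dA/dy)^4,\qquad e=dE/dt .$$
Primes of $\cQ$, $e$, $F_2$, $Y_2$ now denote $d/dz$. Eqs.(\ref{YL}) give
\begin{gather*}
Y_1=\tfrac12z+F_1(x),\qquad Y_2=\tfrac12\cQ'x^2+\Pi x+F_2(z),\qquad \Pi=\cQ'e+4\cQ e',\\
\tfrac12\,dF_1/dx=2e'Y_2+(x+e)Y_2'-\hbar^2(4\cQ e'''+6\cQ'e''+2\cQ''e').
\end{gather*}
The right side is cubic in $x$. It determines $F_1$ provided that its four coefficients are constant. This means that $\deg\cQ\le2$ and
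\begin{gather}
4\cQ e''+6\cQ'e'+\tfrac32\cQ''e=const,\qquad F_2'+2e'\Pi+e\Pi'=const,\label{d1}\\
2e'F_2+eF_2'-\hbar^2(4\cQ e'''+6\cQ'e''+2\cQ''e')=const.\label{d2}
\end{gather}
An additive constant in $e$ is removed by a shift of $x$.

The first equation in (\ref{d1}) is linear. Apart from the terms listed below, it allows $(z-z_0)^{-3/2}$ when $\cQ$ has a double root $z_0$, the term $z$ when $\deg\cQ=1$, and $z^2$ when $\cQ$ is constant. If $e\simeq\zeta^m$ and $\cQ\simeq\zeta^d$, where $\zeta=z-z_0\to0$ or $\zeta=z\to\infty$ respectively, the leading term of (\ref{d2}) is
$$-\frac{(d+4m)(3m+d-1)(4m+d-1)}{2m+d-1}\,\zeta^{3m+d-2}.$$
It is non-zero and unbounded in all three cases, so these terms are excluded. With $\Lambda(z)$ a linear function, {\it the general solution consists of the following three cases.}

1) $\cQ$ has one or two simple roots $z_i$. Then $e=e_1+e_2$ with $e_i=k_i(z-z_i)^{-1/2}$, where $k_2=0$ if there is one root. We have $\Pi=-\sum\cQ'(z_i)e_i$, and
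$$F_2=\Lambda+\tfrac32\sum_i\cQ'(z_i)e_i^2-\cQ'e_1e_2 .$$
Eq.(\ref{d2}) takes the form
$$\sum_ie_i\left[\frac{3\cQ'(z_i)(\hbar^2-k_i^2)}{(z-z_i)^2}+\frac{\frac14\cQ''(\hbar^2+4k_{3-i}^2)-\Lambda(z_i)}{z-z_i}\right]=const.$$
So for each $i$ either $k_i=0$, or $k_i=\pm\hbar$ and $\Lambda(z_i)=\frac14\cQ''(\hbar^2+4k_{3-i}^2)$.

2) $\cQ$ has a double root $z_0$. Then $e=k(z-z_0)^{-1/2}$ and $F_2=\Lambda$, where $k=0$ or $\Lambda(z_0)=\hbar^2\cQ''/4$.

3) $\cQ$ is constant. Then $e=kz$ and $F_2=\Lambda$, where $k=0$ or $\Lambda$ is constant.

In each case $y=\int t^{1/2}\cQ(t^2)^{-1/4}dt$, and the potentials follow from (\ref{HS}) and (\ref{Y}).

\section{Quasiclassical limit}

At $\hbar=0$, Eqs.(\ref{wave})--(\ref{last}) state that the function $q^+_{cl}=S_{cl}+iC_kp_k$ has the Poisson bracket $\{H_{cl},q^+_{cl}\}=2ivq^+_{cl}$. Then $|q^+_{cl}|^2$ is an integral of motion. This is the construction of classical integrable systems proposed in \cite{AIN}.

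The proofs of Sect.4 include $\hbar=0$. Hence {\it among constant metrics, only the Lorentz and the degenerate ones give non-separable classical systems in this way.} The former are described by \cite{BIN}, and the latter by Sect.4.II with $\hbar=0$.

The non-separable terms of the potentials in Sect.3.I--III are proportional to $\hbar^2$. These systems are examples of pure quantum integrability in the sense of \cite{Hiet}, and they depend on two arbitrary functions $f_1,f_2$.

For classes 3 and 4 we have obtained Eq.(\ref{main}) and non-separable solutions for each metric, but not the general solution. The domains and spectra of the singular Hamiltonians have not been studied here.

\end{document}
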